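\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large Stable Naked Singularities in the Collapse of Inhomogeneous Dust with Dynamical Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The spherical collapse of an inhomogeneous dust star is studied in the presence of dark energy described by a quintessence or phantom scalar field. The field gravitates and may exchange energy with the dust, and no ansatz is made for the metric or the pressure. We prove that the generic shell-focusing naked singularity of Lema\^itre-Tolman-Bondi collapse is nonlinearly stable in this theory. It persists under all small smooth spherical changes of the initial data, the potential and the coupling, for marginally and non-marginally bound stars and for any cosmological constant. Near the singularity the dark energy is at most of order $\rho^{5/6}$, where $\rho$ is the dust density, and without interaction it stays bounded. It follows that every smooth potential admits an open set of smooth data which collapse to a naked singularity. For an isolated star and quintessence with a non-negative potential, the singularity can be stably visible from infinity.
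\end{abstract}

\maketitle

\section{\normalsize\bf{Introduction}}

Supernova observations [1] show that the expansion of the universe is accelerating. In general relativity this is attributed to dark energy, and it is natural to ask whether such a component can change the fate of a collapsing star.

Cai and Wang [2] studied the question for homogeneous dust. Bandyopadhyay and Chakraborty [3] took the dust to be inhomogeneous and the dark energy to be a comoving fluid, with or without interaction. They concluded that inhomogeneous, anisotropic dark energy favours a black hole over a naked singularity. In their anisotropic model the radial pressure is prescribed, and is chosen to diverge at the singularity. This leaves open what happens when the dark energy obeys its own equation of motion.

For dust alone the answer is classical. The Lema\^itre-Tolman-Bondi (LTB) solutions form a central naked singularity from an open set of smooth data [4,5], also with a cosmological constant [6]. These results rest on the explicit solution, which is lost once a scalar field gravitates. The closest rigorous work that we know is by Ortiz and Sarbach [7], who treated \emph{test} fields on a fixed LTB background. They bounded the blueshift, the total energy, and the field away from the singular point. Their estimates allow a divergence at that point, and they do not include back reaction.

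For other matter models a scalar field can be decisive. Li and Zhu [8] proved that self-similar naked singularities of a perfect fluid are unstable to trapped surface formation under $C^{1,\alpha}$ scalar perturbations. Christodoulou's scalar field singularities are unstable under rough perturbations [9]. They have recently been proved stable under perturbations of their own H\"older regularity [10], but their data are not smooth. Self-similar and homogeneous examples are also known in Brans-Dicke theory [11].

In this paper we treat the fully coupled Einstein-dust-scalar field system, and prove that an open set of smooth spherical data forms a naked singularity. To our knowledge this is the first such result for the system, with or without interaction. The reason behind it is a separation of scales. A time $s$ before the singularity, the dense core has radius of order $s^{7/6}$, so the scalar field crosses it before it can be compressed. The Newtonian character of the core was noted by Nakao, Iguchi and Harada [12], and its finite blueshift was used in [7]. The idea of a collapse led by dust, with other forces subdominant, appears for Newtonian gas in [13]. What is added here is a closed set of estimates for the coupled equations.

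Section II contains the basic equations and the theorem. Section III follows the collapse up to the singular epoch, and Section IV continues it to the first light ray from the singularity. Section V treats three particular cases, and Section VI concludes.

\section{\normalsize\bf{Inhomogeneous spherical star with dark energy in the form of a scalar field}}

With $8\pi G=1$, the equations of the model are
\begin{equation}\label{model}
\begin{gathered}
G_{\mu\nu}=\rho u_\mu u_\nu+\sigma\left(\phi_{,\mu}\phi_{,\nu}-\tfrac12 g_{\mu\nu}(\nabla\phi)^2\right)-V(\phi)g_{\mu\nu},\\
\Box\phi=\sigma(V_\phi+\beta\rho),\qquad
\nabla_\mu(\rho u^\mu u^\nu)=-\beta\rho\nabla^\nu\phi .
\end{gathered}
\end{equation}
Here $\sigma=1$ for quintessence and $\sigma=-1$ for a phantom field. The constant $\beta$ gives the usual interaction $Q=\beta\rho\,u^\mu\phi_{,\mu}$ [14]. We put $\gamma=1+2\sigma\beta^2$.

The dust follows geodesics of $e^{2\beta\phi}g$. In comoving Gaussian coordinates of that metric,
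\begin{equation}
ds^2=N^2\left(-dt^2+X^2dr^2\right)+R^2d\Omega^2,\qquad N=e^{-\beta\phi},\qquad R(0,r)=r .
\end{equation}
A dot denotes $\partial_t$, a prime denotes $\partial_r$, and $D=X^{-1}\partial_r$. Define $a,s,H,K,\chi,\Gamma,k$ by
\begin{equation}\label{defs}
a=\frac Rr,\quad s=a^{3/2},\quad H=\frac{\dot R}{R},\quad K=\frac{\dot X}{X},\quad \chi=D\phi,\quad \Gamma=DR=N\sqrt{1-kr^2}.
\end{equation}
Thus $f=kr^2$ is the function $f$ of [3], which now depends on time. In the rest frame of the dust the dark energy is anisotropic, with $p_r-p_T=\sigma\chi^2/N^2$. The mass function $m$ is given by
\begin{equation}\label{mass}
\frac{2m}{R}=f+\frac{\dot R^2}{N^2},\qquad E:=\frac{2mN^2}{R^3}=H^2+\frac{N^2k}{a^2}.
\end{equation}
All functions are extended to $r<0$, with $R,\chi$ odd and $a,X,\phi,\rho$ even.

The conservation equation for the dust integrates to
\begin{equation}\label{mu}
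\hat\rho:=N^2\rho=\frac{\mu(r)}{a^2X}.
\end{equation}
On the $(t,r)$ plane, the Einstein equations say that $\nabla_A\nabla_BR=mR^{-2}g_{AB}-\frac12R(T_{AB}-g_{AB}T^C_C)$ and that the Gauss curvature is $2mR^{-3}+\frac12T^C_C-p_T$. With $Z=\sigma(N^2V_\phi+\beta\hat\rho)$, they give
\begin{align}
\frac{\ddot R}{R}&=\dot H+H^2=-\frac E2-\frac\sigma4(\dot\phi^2+\chi^2)+\frac{N^2V}{2}-\beta\left(H\dot\phi+\frac{\Gamma\chi}{R}\right),\label{Req}\\
\frac{\ddot X}{X}&=\dot K+K^2=E-\frac{\hat\rho}{2}+\frac\sigma2(\chi^2-\dot\phi^2)-\beta\left(Z+2H\dot\phi-\frac{2\Gamma\chi}{R}\right),\label{Xeq}\\
\dot\Gamma&=-\beta\Gamma\dot\phi-R\chi\left(\beta H+\frac\sigma2\dot\phi\right),\qquad
\dot k=\frac{\Gamma a^2}{N^2}\,(2\beta H+\sigma\dot\phi)\,\frac{\chi}{R}.\label{Geq}
\end{align}
Let $\hat\Box=-\partial_t^2-K\partial_t+D^2$. Then
\begin{equation}\label{wave}
\hat\Box\phi=Z+2H\dot\phi-\frac{2\Gamma\chi}{R},\qquad \hat\Box R=RW,\qquad W:=E-\frac{\hat\rho}{2}-N^2V,
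\end{equation}
and every function $F$ satisfies
\begin{equation}\label{null}
(\partial_t\mp D+K)(\dot F\pm DF)=-\hat\Box F .
\end{equation}
Put $\Psi=R\dot\phi$. Integrating the wave equation from the centre gives $\chi=\chi_0+\chi_1$, where $\chi_0=\sigma\beta R^{-2}\int_0^r\mu r^2dr$ is the Coulomb field of the dust and
\begin{equation}\label{chi}
R^2\chi_1=\int_0^rR^2X\left[\ddot\phi+(K+2H)\dot\phi+\sigma N^2V_\phi\right]dr
=\int_0^rRX\left[\dot\Psi+R(H+K)\dot\phi+\sigma RN^2V_\phi\right]dr .
\end{equation}

{\bf Initial data.} The free data are the values $\rho_0\ge0$, $U_0$, $\phi_0$, $\phi_1$ of $\rho$, $\dot R/N$, $\phi$, $\dot\phi/N$ at $t=0$. They are smooth on a fixed closed ball, with $U_0$ odd and the others even. One constraint fixes $K$. The other is the linear equation
\[
2m'=r^2\left[\rho_0+V(\phi_0)+\tfrac\sigma2\left(\phi_1^2+(1-f)\phi_0'^2\right)-\sigma U_0\phi_1\phi_0'\right],\qquad m(0)=0,
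\]
where $f=2m/r-U_0^2$ is required to be less than $1$.

In wave gauge, $g$ and $\phi$ obey wave equations sourced by $\rho$, and their first derivatives drive the dust. After the wave equations are differentiated along $u$, the system is Leray hyperbolic, with $g,\phi\in H^{n+1}$, $u\in H^n$ and $\rho\in H^{n-1}$. This is the structure of charged dust [15], with $\phi$ in place of the vector potential. We use the standard consequences: local existence, uniqueness, and continuous dependence on the data, $V$ and $\beta$ over compact subsets of the Cauchy development.

{\bf The reference star.} Bars denote a fixed LTB solution, with $\phi=0$, $\beta=0$ and $V=\Lambda$. Let $t_s(r)$ be the time at which its shell $r$ reaches $a=0$. Our first assumption is the usual non-degeneracy condition [4,5].

\medskip
(A1) $\bar\rho_0(0)>0$, the time $\bar t_*=t_s(0)$ is finite, and $t_s''(0)>0$.
\medskip

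With $\bar M=r^{-3}\int_0^r\bar\rho_0r^2dr$, the solution near $(\bar t_*,0)$ is
\[
t_s(r)-t=\frac23\int_0^{\bar s}\left(\bar M-\bar k\,y^{2/3}+\tfrac13\Lambda y^2\right)^{-1/2}dy .
\]
Put $z=s'/r$. Differentiation shows that, for the reference solution, as $(t,r)\to(\bar t_*,0)$,
\begin{equation}\label{ref}
-\dot s\to\alpha:=\sqrt{\tfrac34\bar\mu(0)},\quad z\to b:=\alpha t_s''(0),\quad \dot z=O(s^{-1/3}),\quad \dot s^2-\tfrac34\mu\Gamma=O(r^2+s^{2/3}).
\end{equation}
For small $c>0$, the nearby points with $t\le\bar t_*+2cr^2$ therefore have $\bar s\asymp|t-\bar t_*|+r^2$, $\bar X\asymp\bar s^{2/3}$ and $|\partial_t\bar X|\lesssim\bar s^{-1/3}$. Here $\lesssim$ is an inequality up to a constant factor, and $\asymp$ means that it holds both ways. The outgoing rays $dt/dr=\bar X$ which leave the centre as $t\uparrow\bar t_*$ stay in this set for small $r$. They increase to a first singular ray $t=\bar\tau(r)$, with $\bar\tau-\bar t_*\asymp r^{7/3}$. Our second assumption is that no other singularity comes earlier.

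\medskip
(A2) The ray $\bar\tau$ exists for $0\le r\le r_2$. On the set $\{0\le r\le r_2,\ 0\le t\le\bar\tau(r)\}$ one has $\bar a,\bar X>0$, except at $(\bar t_*,0)$. The part $t<\bar\tau(r)$ lies in the Cauchy development of the interior of the initial ball.
\medskip

{\bf Theorem.} {\it Assume (A1) and (A2), and let $0<r_1<r_2$. There is a neighbourhood of $(\bar\rho_0,\bar U_0,0,0,\Lambda,0)$, in the $C^\infty$ topology for the data and for $V|_{[-1,1]}$, such that the following holds for every $(\rho_0,U_0,\phi_0,\phi_1,V,\beta)$ in it.

i) There is a time $t_*$ such that the light rays leaving the centre as $t\uparrow t_*$ converge to a curve $t=\tau(r)$, $0\le r\le r_1$. They reach $r=r_1$ with frequency ratios bounded above and below. The solution is smooth in $\mathcal D=\{0\le r\le r_1,\ 0\le t<\tau(r)\}$. As the perturbation tends to zero, $\tau\to\bar\tau$ uniformly.

ii) The scalar curvature diverges at $O=(t_*,0)$. At the centre, $\rho$ times the square of the remaining proper time tends to $4/(3\gamma)$. In $\mathcal D$, near $O$,
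\[
\rho\asymp\left(|t-t_*|+r^2\right)^{-2},\qquad \frac{|m|}{R}\lesssim r^2\left(|t-t_*|+r^2\right)^{-2/3},\qquad \tau(r)-t_*\asymp r^{7/3}.
\]
Outside any neighbourhood of $O$, the curvature in the dust frame is bounded in $\mathcal D$.

iii) In the dust frame the stress tensor of the dark energy is $O(\rho^{5/6})$ near $O$. If $\beta=0$, it is bounded in $\mathcal D$.

iv) No sphere of $\mathcal D$ near $O$ is trapped. If the reference star has $\Gamma+\dot R>0$ on the set in (A2), no sphere of $\mathcal D$ is trapped.}
\medskip

Thus an observer at $r=r_1$ sees unbounded curvature within a finite proper time, and $O$ is naked. The proof occupies the next two sections.

\section{\normalsize\bf{Collapse up to the singular epoch}: $t<t_*$}

{\bf a) The continuity argument.} We choose small numbers $r_0$, $\delta\le r_0^3$, $\eta$ and $\epsilon$, in this order, each as small as needed in terms of the earlier ones. Constants in $\lesssim$ and $\asymp$ depend on none of them. Put
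\[
\lambda=r_0^{1/3},\qquad t_1=\bar t_*-\delta,\qquad t_2=\bar t_*+3\delta .
\]
Then $t_2<\bar\tau(r_0/2)$. Fix $r_3<r_2$ and $t_3$ with $\bar\tau(r_1)<t_3<\bar\tau(r_3)$. In $t\ge0$, the set
\[
\mathcal K=\{t\le t_1,\ r\le r_2\}\cup\{t\le t_2,\ r_0/2\le r\le r_2\}\cup\{t\le t_3,\ r_3\le r\le r_2\}
\]
is a compact part of the reference development. We take the neighbourhood in the theorem so small that the solution exists on $\mathcal K$ and is $\epsilon$-close to the reference in $C^6(\mathcal K)$, and that $|\beta|\le\epsilon$ and $\|V-\Lambda\|_{C^5}\le\epsilon$.

Let $s_0(t)=s(t,0)$ and $\omega=s_0+|R|$. Let $\nu=2/3$ if $\beta\ne0$, and $\nu=0$ if $\beta=0$. Suppose that the solution is smooth on $Q_T=[t_1,T)\times[-r_0,r_0]$ and satisfies there
\begin{gather}
\tfrac12\alpha\le-\dot s\le2\alpha,\qquad \tfrac12b\le z\le2b,\qquad|\dot z|\le s^{-1},\qquad\tfrac12\le\Gamma\le2,\label{B1}\\
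|\partial_t^j\dot\phi|+|\partial_t^j\chi_1|\le\eta\,\omega^{-\nu-j},\qquad0\le j\le3.\label{B2}
\end{gather}
By (\ref{ref}) these inequalities are strict at $t_1$. Since $s_0(t_1)/\delta$ is close to $\alpha$, they force $T<\bar t_*+2\delta$. We shall show that they improve themselves.

\medskip
{\bf b) Weights and light rays.} From (\ref{B1}), $s'=rz$ and $R'=a(1+2r^2z/3s)$ we get
\begin{equation}\label{weights}
s\asymp s_0+r^2\lesssim r_0^2,\qquad X\asymp R'\asymp a,\qquad|R|\lesssim s^{7/6}\lesssim\omega\lesssim s,\qquad s^{1/6}\lesssim\lambda .
\end{equation}
For the lower bound on $\omega$, note that $s_0\asymp s$ if $r^2\le s_0$, and $|R|\asymp s^{7/6}$ otherwise. In particular
\begin{equation}\label{powers}
\omega^{-2/3}\lesssim s^{-7/9}\lesssim s^{-5/6},\qquad\omega^{-5/3}\lesssim s^{\kappa-2},\qquad\kappa:=\tfrac1{18}.
\end{equation}
So $\dot\phi$ is integrable in time, $|\phi|\lesssim\eta$ and $N=1+O(\epsilon)$. Also $|\chi_0|\lesssim|\beta||R|s^{-2}$, so that $|\chi|\lesssim s^{-5/6}$. Now
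\begin{equation}\label{HK}
H=\frac{2\dot s}{3s},\qquad K=H+\partial_t\log\left(1+\frac{2r^2z}{3s}\right)-\frac{\dot\Gamma}{\Gamma},
\end{equation}
and the middle term of $K$ is $O(r^2/s^2)$. With (\ref{Geq}) this gives $|H|+|K|\lesssim s^{-1}$ and $|\dot R|\lesssim\lambda$.

Follow the ray $dr/dt=-1/X$ into the past from a point $p\in Q_T$. As $r$ has both signs, this covers ingoing rays and outgoing rays reflected at the centre. The ray ends in $\mathcal K$, on $t=t_1$ or on $r=r_0$. Along it,
\begin{equation}\label{ray}
\omega\gtrsim\omega(p),\qquad\int\frac{dt}{s}\lesssim\lambda,\qquad\int s^{-11/6}dt\lesssim\omega(p)^{-2/3}.
\end{equation}
Indeed $-dR/dt=\Gamma-\dot R\asymp1$. Toward the past, $s_0$ grows at rate at least $\alpha/2$, while $|R|$ changes at a bounded rate. This proves the first bound. The second follows from $s\gtrsim|R|^{6/7}$ and $|R|\lesssim r_0^{7/3}$. For the third, use $s\gtrsim\max(\omega(p),|R|^{6/7})$ and split the integral at $|R|=\omega(p)^{7/6}$.

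\medskip
{\bf c) Time derivatives of the metric.} Write $F=O_n(G)$ if $|\partial_t^jF|\lesssim G\,\omega^{-j}$ for $0\le j\le n$. Such bounds multiply. If $F=O_0(G)$ and $\dot F=O_n(G/\omega)$, then $F=O_{n+1}(G)$. In the \emph{inner zone} $|R|\le s_0$ one has $\omega\asymp s_0$, so the bounds may be integrated in $r$ from the centre. In the \emph{outer zone} $|R|\ge s_0$ one has $\omega\asymp|R|$.

We claim that, for $n\le3$,
\begin{equation}\label{ind}
H,K=O_n(s^{-1}),\qquad k=O_n(s^{-2/3}).
\end{equation}
Suppose the bound on $H,K$ holds for some $n\le2$. Then each power of $a$, $R$ or $X$ is $O_{n+1}$ of its own modulus. Moreover $\chi_1/R=O_n(\omega^{-5/3})$. This follows from (\ref{B2}) in the outer zone, and from the first integral in (\ref{chi}) in the inner zone. By (\ref{powers}), $\chi/R=O_n(s^{-2})$.

For $n=0$, (\ref{Geq}) now gives $|\dot k|\lesssim s^{-5/3}$, hence $|k|\lesssim s^{-2/3}$, and (\ref{ind}) holds. If (\ref{ind}) holds for some $n\le2$, then (\ref{defs})--(\ref{mu}) give $\Gamma=O_n(1)$ and $E,\hat\rho=O_n(s^{-2})$. Equations (\ref{Req})--(\ref{Geq}) then give $\dot H,\dot K=O_n(s^{-2})$ and $\dot k=O_n(s^{-5/3})$. This proves (\ref{ind}) for $n+1$, and hence the claim. We also obtain
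\begin{equation}\label{metric}
\frac\chi R=O_2(s^{-2}),\quad\chi_0=O_3(|\beta|s^{-5/6}),\quad\dot\Gamma=O_3(\omega^{-2/3}),\quad
\ddot R,\ \frac{R\ddot X}{X},\ RW,\ R\hat\rho=O_3(s^{-5/6}).
\end{equation}
The last bounds hold to third order because multiplying (\ref{Req}) and (\ref{Xeq}) by $R$ replaces $\chi/R$ by $\chi$. Finally $\Gamma=N\sqrt{1-kr^2}=1+O(\lambda^2)$, which improves the last inequality in (\ref{B1}).

\medskip
{\bf d) The dark energy.} Let $L=\partial_t+D$, $\underline L=\partial_t-D$ and $w=LR=\dot R+\Gamma$. Applying (\ref{null}) to $R$ and to $\phi$ gives
\[
(\underline L+K)w=-RW,\qquad(\underline L+K)(RL\phi)+w\underline L\phi=-RZ .
\]
Multiply the second equation by $X$ and differentiate in $t$. Use the first equation and $\partial_t(X\underline L\phi)=X(\underline L+K)\dot\phi$. The result is an equation for
\[
v=\partial_t(RL\phi)+w\dot\phi ,
\]
namely
\begin{equation}\label{veq}
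\underline Lv+2Kv=S:=-\frac{R\ddot X}{X}L\phi-\dot w\,\underline L\phi-RW\dot\phi-\frac\sigma X\partial_t(XRN^2V_\phi)+\sigma\beta HR\hat\rho .
\end{equation}
By (\ref{B2}) and (\ref{metric}),
\[
S=O_3\left(\eta s^{-1}\omega^{-\nu}+|\beta|s^{-11/6}\right).
\]
Put $v_n=\partial_t^nv$. Multiplying (\ref{veq}) by $X$ and differentiating $n$ times in $t$, we find
\begin{equation}\label{comm}
\underline Lv_n+(n+2)Kv_n=\frac{\partial_t^n(XS)}{X}-\sum_{j<n}c_{nj}\frac{\partial_t^{n+1-j}X}{X}\,v_j ,
\end{equation}
with numerical constants $c_{nj}$. No radial derivative of $X$ occurs. For $n\le3$ the coefficient of $v_j$ is $O(s^{-1}\omega^{j-n})$, and on $\mathcal K$ we have $|v_n|\le\lambda\eta$ by the choice of $\epsilon$. Integrate (\ref{comm}) along the rays for $n=0,1,2,3$ in turn. By (\ref{ray}) the integrating factor is bounded, and
\begin{equation}\label{vest}
v=O_3(\theta),\qquad\theta:=\lambda\eta\,\omega^{-\nu}.
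\end{equation}

We now recover the field from $v$. Since $D\dot\phi=\dot\chi+K\chi$,
\begin{equation}\label{LPsi}
L\Psi=v+R(K-H)\chi-RH\dot\phi=O_3(\theta).
\end{equation}
Here we used $RH,RK=O_3(s^{1/6})$ and $|\beta|s^{-2/3}\lesssim\theta$. The odd and even parts of $L\Psi$ are $\dot\Psi$ and $D\Psi$, so both are $O_3(\theta)$.

As $\nu<1$, the formula $\Psi=\int_0^rXD\Psi\,dr$ gives $|\Psi|\lesssim\theta|R|$ everywhere. It gives $\Psi=O_3(\theta|R|)$ in the inner zone. In the outer zone the same bound follows from that on $\dot\Psi$. Hence $\dot\phi=O_3(\theta)$.

Likewise the second integral in (\ref{chi}) gives $|\chi_1|\lesssim\theta$ everywhere, and $\chi_1=O_3(\theta)$ in the inner zone. The even part of $v$ is $\partial_t(R\chi)+\Gamma\dot\phi$, and $\partial_t(R\chi_0)=-HR\chi_0=O_3(\theta)$. So $\partial_t(R\chi_1)=O_3(\theta)$, which covers the outer zone. Thus
\begin{equation}\label{improved}
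\dot\phi,\ \chi_1=O_3(\lambda\eta\,\omega^{-\nu}).
\end{equation}
For small $r_0$ this improves (\ref{B2}).

\medskip
{\bf e) The dust.} When $\beta\neq0$, the scalar force is of the same order in $s$ as gravity and cannot be treated as an error. We show that to leading order it only multiplies Newton's constant by $\gamma$, a factor familiar from perturbation theory [14].

Put $M=-2a^2\ddot a$, so that $r^3M=-2R^2\ddot R$. Differentiate in $r$ and use $R'=\Gamma X$. The terms $E$ and $\chi/R$ cancel in the combination $2\ddot R/R+\ddot X/X$, and we obtain the exact equation
\begin{equation}\label{poisson}
\begin{gathered}
(r^3M)'=r^2h,\qquad h=\gamma\mu\Gamma+a^2R'\mathcal E,\\
\mathcal E=2\sigma\dot\phi^2-2N^2(V-\sigma\beta V_\phi)+8\beta H\dot\phi-\frac{4K\dot\Gamma+2\ddot\Gamma}{\Gamma}.
\end{gathered}
\end{equation}
By part c), $|\mathcal E|\lesssim\omega^{-5/3}$, and so $|a^2R'\mathcal E|\lesssim s^\kappa$. Write $[F]=F(t,r)-F(t,0)$. We claim that
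\begin{equation}\label{osc}
|[h]|\lesssim r^2s^{\kappa-1}.
\end{equation}
First, $\phi'=XR\,(\chi/R)=O_2(|r|s^{-2/3})$. With the bound on $k$, this gives $|[\mu\Gamma]|\lesssim r^2s^{-2/3}$. For $r^2\ge s_0$ the claim follows at once, because $s\asymp r^2$ there.

For $r^2\le s_0$ we have $\omega\asymp s\asymp s_0$, and $[\phi],[\Gamma]=O_2(r^2s^{-2/3})$. Call $F$ \emph{flat of size} $G$ if $|F|\lesssim G$ and $|[F]|\lesssim Gr^2/s$. Products of flat functions are flat, and the sizes multiply. The functions $\Gamma^{\pm1},N,V,V_\phi$ are flat of size $1$. The functions $\dot\phi,\dot\Gamma$ are flat of size $s^{-2/3}$, and $\ddot\Gamma$ is flat of size $s^{-5/3}$. By (\ref{B1}) and (\ref{HK}), $H$ and $K$ are flat of size $s^{-1}$, and $a^2R'$ is flat of size $s^2$. So $a^2R'\mathcal E$ is flat of size $s^{1/3}$, which proves (\ref{osc}).

From (\ref{poisson}), $rM'=h-3M=3r^{-3}\int_0^rx^2\left(h(t,r)-h(t,x)\right)dx$. Since $r^2(s_0+r^2)^{\kappa-1}$ increases with $|r|$, it follows that
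\begin{equation}\label{Mest}
|M'|\lesssim|r|s^{\kappa-1},\qquad|3M-\gamma\mu\Gamma|\lesssim s^\kappa .
\end{equation}
In terms of $s$, the definition of $M$ reads $\ddot s=(\dot s^2-\frac94M)/3s$. Let $\Delta=\dot s^2-\frac34\gamma\mu\Gamma$. Then $\dot\Delta=H\Delta+O(s^{\kappa-1})$, that is, $\partial_t(\Delta/a)=O(s^{\kappa-5/3})$. We integrate with $-\dot s\asymp1$ and the initial bound (\ref{ref}), and get
\begin{equation}\label{Delta}
\dot s^2=\tfrac34\gamma\mu\Gamma+O(s^\kappa).
\end{equation}
Differentiating the equation for $\ddot s$ in $r$ gives
\[
\ddot z=H\dot z-\frac{3M'}{4rs}-\frac{(\dot s^2-\frac94M)z}{3s^2}=H\dot z+O(s^{\kappa-2}).
\]
The same integration yields $|\dot z|\lesssim s^{\kappa-1}$, and then $|z-z(t_1,r)|\lesssim r_0^{2\kappa}$. For small $r_0$, these bounds and (\ref{Delta}) improve the rest of (\ref{B1}).

\medskip
{\bf f) Continuation.} It remains to exclude a loss of smoothness before $s_0$ vanishes. Suppose that $s_0$ is bounded below on $Q_T$. In this part constants may depend on the solution.

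We first bound all time derivatives. Say that a function has \emph{order} $n$ if it and its first $n$ time derivatives are bounded. Suppose that $v,\dot\phi,\chi$ have order $n$, as they do for $n=3$. The induction of part c) gives order $n-1$ for $\chi/R$, and order $n$ for $H,K,k$. The odd and even parts of $v$ show that $r\dot\phi$ and $r\chi$ have order $n+1$. So do $rH$ and $rK$, by (\ref{Req}) and (\ref{Xeq}). Hence $L\Psi-v$ has order $n+1$, by (\ref{LPsi}).

Let $\mathcal N(t)=1+\sup_r|v_{n+1}|$. The formula for $\Psi$ and the two integrals in (\ref{chi}) show in turn that $\partial_t^{n+1}\dot\phi$, $\partial_t^{n+1}\chi$ and $\partial_t^n(\chi/R)$ are $O(\mathcal N)$. By (\ref{Req})--(\ref{Geq}), so are the derivatives $\partial_t^{n+1}$ of $H,K,k$ and $S$. Equation (\ref{comm}) for $v_{n+1}$ gives $\mathcal N(t)\le C+C\int_{t_1}^t\mathcal N$. By Gronwall's inequality, $v,\dot\phi,\chi$ have order $n+1$.

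For radial derivatives let $Y=(a,X,H,K,k)$. Then $\dot Y$ is a smooth function of $(r,Y,\phi,\dot\phi,\chi/R)$, and
\begin{equation}\label{avg}
\frac\chi R=a^{-3}\int_0^1y^2\left\{a^2X\left(\ddot\phi+(K+2H)\dot\phi+Z\right)\right\}(t,ry)\,dy .
\end{equation}
Let $\mathcal C_n$ be the class of functions whose derivatives $\partial_t^j\partial_r^i$ are bounded for all $j$ and all $i\le n$. Suppose that $Y,\phi\in\mathcal C_n$, as we have shown for $n=0$. Then $\chi/R\in\mathcal C_n$ by (\ref{avg}), and $\phi'=X\chi$ gives $\phi\in\mathcal C_{n+1}$. Now (\ref{avg}) bounds $\partial_r^{n+1}(\chi/R)$ by $C(1+\sup_r|\partial_r^{n+1}Y|)$. Gronwall's inequality for the $Y$ equation bounds $\partial_r^{n+1}Y$. Repeated time differentiation of that equation and of (\ref{avg}) gives $Y\in\mathcal C_{n+1}$.

So all fields extend smoothly to $t=T$, with their parities and with $NX=a$ at the centre. They define smooth data, and the solution continues past $T$.

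A simpler criterion holds \emph{away from the centre}. Consider a region between an outgoing ray and a world line in $\mathcal K$. Suppose that $R$, $X$, $\Gamma$ are bounded below there, and that $Y,\phi,\dot\phi,\chi$ are bounded. By (\ref{wave}) and (\ref{null}), the quantities $\dot Y$ and $\partial_t(X(\dot\phi\pm\chi))\mp(\dot\phi\pm\chi)'$ are smooth functions of these unknowns. After $n$ time differentiations the equations are linear in the highest derivatives, since $\partial_t^{n+1}X=\partial_t^n(KX)$. Gronwall's inequality along the rays bounds all time derivatives. Radial derivatives of $\dot\phi\pm\chi$ then follow from their equations, and those of $Y$ from the $Y$ equation. So the solution continues in this case too.

Now let $T$ be maximal for (\ref{B1}) and (\ref{B2}), and call it $t_*$. Both have been improved, so $s_0\to0$ as $t\uparrow t_*$. Moreover $|t_*-\bar t_*|<2\delta$. By the second criterion, the solution is smooth up to $t=t_*$ for $r>0$.

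\section{\normalsize\bf{Escape of light after the singular epoch}: $t\ge t_*$}

From now on $r>0$. A ray which leaves the centre shortly before $t_*$ has $dR/dt\asymp1$. It therefore crosses $t=t_*$ at a radius $r_e>0$, which tends to zero as the emission time tends to $t_*$. Write this ray as $t=\tau_e(r)$. We construct the solution outside it, with bounds independent of $r_e$.

\medskip
{\bf a) Near the singularity.} Let $\zeta=5/7$ if $\beta\ne0$, and $\zeta=0$ if $\beta=0$. On $t=t_*$ we have $s\asymp r^2$ and $\omega=R$. Section III gives there
\[
R\asymp r^{7/3},\quad X\asymp r^{4/3},\quad|H|+|K|\le C_1r^{-2},\quad|k|\le C_1r^{-4/3},\quad|\dot\phi|+|\chi|\lesssim\lambda\eta R^{-\zeta}.
\]
So $\phi(t_*,r)$ has a limit $\phi_*$ as $r\to0$, and $|\phi-\phi_*|\lesssim\lambda\eta R^{1-\zeta}$ on this slice.

Consider the region between the ray and $r=r_0$, for $t_*\le t\le t_2$. Assume there, up to some time, that $R$ and $X$ are within a factor $2$ of their values at $(t_*,r)$. Assume also that the bounds on $H,K,k$ hold with $2C_1$, and that
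\begin{equation}\label{B3}
|\dot\phi|+|\chi|\le\eta R^{-\zeta}.
\end{equation}
Integrating $dt/dr=X$ along the ray shows that throughout the region
\begin{equation}\label{short}
t-t_*\lesssim R\lesssim\lambda r^2 .
\end{equation}
The assumptions give $\Gamma\pm\dot R=1+O(\lambda)$ and $E,\hat\rho,\chi/R=O(r^{-4})$. By (\ref{Req})--(\ref{Geq}), $\dot H,\dot K=O(r^{-4})$ and $\dot k=O(r^{-10/3})$. In view of (\ref{short}), the quantities $\log R$, $\log X$, $r^2H$, $r^2K$ and $r^{4/3}k$ change by $O(\lambda)$. This improves the assumptions on the metric.

For the field, put $\psi=R(\phi-\phi_*)$ and
\[
P_\pm=\dot\psi\pm D\psi=R(\dot\phi\pm\chi)+(\dot R\pm\Gamma)(\phi-\phi_*).
\]
By (\ref{B3}) and (\ref{short}), $|\phi-\phi_*|+|P_\pm|\lesssim\eta R^{1-\zeta}$. Also $|K|+|RW|\lesssim r^{-2}\lesssim\lambda/R$ and $|RZ|\lesssim\epsilon R+|\beta|R^{-5/7}$. So (\ref{null}) gives
\[
(\partial_t\mp D)P_\pm=-KP_\pm-RW(\phi-\phi_*)-RZ=O(\lambda\eta R^{-\zeta}).
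\]
Along both past rays from a point $p$ we have $|dR/dt|\asymp1$, and $R\lesssim R(p)$ by (\ref{short}). The rays end on $t=t_*$ or $r=r_0$, where $|P_\pm|\lesssim\lambda\eta R^{1-\zeta}$. As $\zeta<1$, the same bound holds at $p$. Integrating $\dot\psi=(P_++P_-)/2$ from $t_*$ gives $|\psi|\lesssim\lambda\eta R^{2-\zeta}$. Hence $|\dot\phi|+|\chi|\lesssim\lambda\eta R^{-\zeta}$, which improves (\ref{B3}).

By the second criterion of Section III f), the solution exists in the region up to $t_2$. Along the ray,
\begin{equation}\label{rayR}
r^{7/3}\asymp r_e^{7/3}+(t-t_*).
\end{equation}
For small $r_e$ it therefore reaches $t=t_2$ at a radius $r\asymp\delta^{3/7}$, which is less than $r_0/2$.

\medskip
{\bf b) Away from the singularity.} By (A2) and the estimates after (\ref{ref}), there is a $c>0$ such that the reference solution is regular, with $|\partial_t\bar X|\lesssim r^{-2/3}$, on
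\[
\mathcal U=\{0<r\le r_2,\ 0\le t\le\bar\tau(r)+cr^2\}.
\]
Consider the region between the ray and $r=r_2$, for $t_2\le t\le t_3$. In it $r\gtrsim\delta^{3/7}$. Let $C_\delta$ denote constants which may depend on $r_0$ and $\delta$. Assume, up to some time, that the region lies in $\mathcal U$ and that $|\phi|+|\dot\phi|+|\chi|\le\sqrt\eta$ in it. For $t\le t_2$ we already have the better bound $C_\delta\eta$ on the same world lines.

Along each world line, starting from $t=0$, $Y$ then solves the ordinary differential equations of the reference star with an error at most $C_\delta\eta$. This is because each additional term is quadratic in $(\dot\phi,\chi)$ or carries a factor $\epsilon$. Hence
\begin{equation}\label{close}
|Y-\bar Y|\le C_\delta\eta .
\end{equation}
Equations (\ref{wave}) and (\ref{null}) are now a linear system for $\dot\phi\pm\chi$, with bounded coefficients and a source $|Z|\le C_\delta\epsilon$. Gronwall's inequality along the rays gives $|\phi|+|\dot\phi|+|\chi|\le C_\delta\eta<\frac12\sqrt\eta$.

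The ray itself satisfies
\[
|(\tau_e-\bar\tau)'|=|X(\tau_e,r)-\bar X(\bar\tau,r)|\le C_\delta\eta+Cr^{-2/3}|\tau_e-\bar\tau| .
\]
Where it crosses $t=t_2$, we have $|\tau_e-\bar\tau|\lesssim\delta$. Since $r^{-2/3}$ is integrable, for small $\eta$
\begin{equation}\label{tau}
|\tau_e-\bar\tau|\lesssim\delta ,
\end{equation}
with a constant independent of $\delta$. This is much smaller than $cr^2\gtrsim\delta^{6/7}$. So the region stays strictly below the upper boundary of $\mathcal U$, and both assumptions are improved. The solution continues to $t_3$. By (\ref{tau}), the ray has then passed $r_1$ and has not reached $r_3$.

\medskip
{\bf c) End of the proof.} As $r_e\to0$ the rays increase and are uniformly Lipschitz, so they converge uniformly to a curve $\tau$. The regions constructed above, together with $\mathcal K$, cover $\mathcal D$. As $\delta$ can be taken arbitrarily small, (\ref{rayR}) and (\ref{tau}) show that $\tau\to\bar\tau$. The frequency measured by the dust along a ray is proportional to $N^{-1}\exp(-\int K\,dt)$. The integral is bounded, because $|K|\lesssim R^{-6/7}$ and $dR/dt\asymp1$ near $O$. This proves i).

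At the centre $\Gamma=N$ and $\rho=\mu/(Ns^2)$, and $N$ has a limit at $O$. So (\ref{Delta}) gives the limit $4/(3\gamma)$. Near $O$ we have $s\asymp|t-t_*|+r^2$, $X\asymp a$ and $|E|\lesssim s^{-2}$. The estimates in ii) follow from these and from (\ref{mass}), (\ref{mu}) and (\ref{rayR}).

By (\ref{B2}) and (\ref{B3}), $\dot\phi^2+\chi^2\lesssim s^{-5/3}\asymp\rho^{5/6}$, and this quantity is bounded if $\beta=0$. This proves iii). It also shows that the scalar curvature $\rho+\sigma(\nabla\phi)^2+4V$ diverges. Each curvature component in the dust frame is a linear combination of $m/R^3$ and components of the stress tensor, and so is bounded away from $O$. This completes ii).

The outgoing expansion of a sphere has the sign of $\Gamma+\dot R$. This is $1+O(\lambda)$ in $Q_{t_*}$ and in the region of part a). Elsewhere it is close to its reference value, by (\ref{close}) or by the choice of $\mathcal K$. Under the hypothesis of iv), the reference value is positive on $\mathcal U$ if $c$ was chosen small. This proves iv) and the theorem. \hfill$\square$

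\section{\normalsize\bf{Particular forms of the dark energy}}

{\bf Case I}: {\it Arbitrary potential and arbitrary initial field.}

Take a reference star with $\Lambda=0$, and let $V,\phi_0,\phi_1$ be any smooth functions, with $\phi_0,\phi_1$ even. They need not be small. Place in this dark energy a copy of the star reduced by a factor $\ell$, with density $\ell^{-2}\bar\rho_0(r/\ell)$ and velocity $\bar U_0(r/\ell)$. Rescale the metric by $\ell^{-2}$ and subtract $\phi_0(0)$ from the field. Equations (\ref{model}) keep their form, and the dust data become the reference data. The field data and the potential become
\[
\phi_0(\ell r)-\phi_0(0),\qquad\ell\,\phi_1(\ell r),\qquad\ell^2V(\phi_0(0)+\,\cdot\,),
\]
which tend to zero in $C^\infty$ as $\ell\to0$. The theorem therefore gives the following result.

{\it There is a $\beta_0>0$, depending only on the reference star, with this property. For $|\beta|<\beta_0$, either sign of $\sigma$, any smooth potential and any smooth spherical initial field, every sufficiently reduced copy of the star forms a naked singularity. So do all nearby spherical data.}

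\medskip
{\bf Case II}: {\it Test field} $(\sigma=0,\ \beta=0,\ V=\Lambda)$.

All the formulas and estimates above remain valid for these values. The field then solves $\Box\phi=0$ on the reference space-time, and by linearity it need not be small. Hence {\it every smooth spherical massless test field is bounded in $\mathcal D$, together with its first derivatives in the dust frame.} For such fields this excludes the divergence at the singular point which was left open in [7].

\medskip
{\bf Case III}: {\it Quintessence around an isolated star} $(\sigma=1,\ \Lambda=0,\ V\ge0,\ V(0)=0)$.

Let the reference data be asymptotically flat, with $2\bar m<r$ for $r>0$ and with the dust supported in $r<r_1$. Suppose that the reference singularity is globally naked, in the sense that $\bar R(\bar\tau(r_1),r_1)$ exceeds twice the total mass. Such stars exist [4,5]. Examples are stars initially at rest with a non-increasing density profile, $\bar\rho_0''(0)<0$, and sufficiently small amplitude.

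{\it For all sufficiently small $V$ and $\beta$, and all sufficiently small perturbations of the free data supported in $r<r_1$, every light ray leaving the centre shortly before $t_*$ reaches $R=\infty$. Moreover future null infinity is incomplete.}

To prove this, apply the theorem with a radius slightly larger than $r_1$. Let $m_\infty$ be the total mass, and $R_1$ the limit of $R$ at $(\tau(r_1),r_1)$. For small perturbations $R_1>2m_\infty$. Write the radial metric as $-A^2dx\,dy$, with $x$ retarded and $y$ advanced. Let $x_*$ be the limiting value of $x$ at $\tau$, and let $y=y_1$ be the ingoing ray ending at $(\tau(r_1),r_1)$. This ray meets $t=0$ at some $x=x_0$, with $r>r_1$.

The rectangle $x_0\le x<x_*$, $y\ge y_1$ contains no dust. Its edge $x=x_0$ is a complete outgoing cone of the Schwarzschild exterior, on which $R_{,x}<0<R_{,y}$. In the part of the rectangle belonging to the development, the Einstein equations give
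\begin{gather*}
(A^{-2}R_{,x})_{,x}\le0,\qquad1-\frac{2m}{R}=-\frac{4R_{,x}R_{,y}}{A^2},\qquad
m_{,x}=-\frac{R^2\phi_{,x}^2R_{,y}}{A^2}+\frac12R^2VR_{,x},\\
\partial_y\log(-R_{,x})=\frac{2m/R^2-RV}{1-2m/R}\,R_{,y}.
\end{gather*}
The first relation keeps $R_{,x}<0$, so $R\ge R_1$ on $y=y_1$. As long as $R_{,y}>0$, we have $R\ge R_1$ and $m\le m_\infty$. Then $1-2m/R\ge1-2m_\infty/R_1>0$, so $R_{,y}$ cannot vanish.

Dafermos [16] proved that, for a spherical self-gravitating scalar field with potential bounded below, a first singularity arising from the region $R_{,x}<0\le R_{,y}$ must lie at the centre. Hence the whole rectangle belongs to the development.

The last equation above gives $\partial_y\log(-R_{,x})\le CR^{-2}R_{,y}$, and so $-R_{,x}(x,y)\le-C'R_{,x}(x,y_1)$. Therefore $R(x_0,y)-R(x,y)$ is bounded uniformly in the rectangle. In particular $R\to\infty$ along each outgoing ray.

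Normalize the affine parameter of each ingoing ray so that $R$ decreases at unit rate at $x=x_0$. Since $R$ is concave in that parameter, the affine lengths up to $x_*$ are bounded uniformly in $y$. None of these rays continues to $x=x_*$ within the development. Otherwise the causal past of a point, back to $t=0$, would be a compact set containing the whole central world line, on which the curvature is unbounded. This is incompleteness of future null infinity in the sense of [17]. \hfill$\square$

\section{\normalsize\bf{Conclusion}}

We have determined the outcome of inhomogeneous dust collapse with dynamical dark energy, near every LTB star whose first singularity is a non-degenerate central focus. The dark energy may be inhomogeneous, anisotropic, phantom and interacting. In each case the singularity forms and is naked. The first ray from it stays close to that of the dust star, and the interaction changes the central blow-up law only through the factor $\gamma$.

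The preference for black holes found in [3] with a prescribed pressure therefore does not carry over to scalar field dark energy in this regime. The inhomogeneity of the dust is in fact what keeps the dark energy subdominant. In homogeneous collapse with $V=\beta=0$, one has $\dot\phi^2\propto a^{-6}$, and any non-zero $\dot\phi$ eventually overtakes the dust. Under (A1) the energy density of a small field of the same kind stays bounded.

The result is restricted to spherical symmetry, pressureless matter and weak coupling, and the size of the neighbourhood has not been estimated. Degenerate collapse with $t_s''(0)=0$, and extensions beyond the ray $\tau$, have not been treated.

\bigskip
\noindent{\bf References}:\\
\\
$[1]$ A.G. Riess et al., {\it Astron. J.} {\bf 116}, 1009 (1998); S. Perlmutter et al., {\it Astrophys. J.} {\bf 517}, 565 (1999).\\
$[2]$ R.-G. Cai and A. Wang, astro-ph/0505136.\\
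$[3]$ T. Bandyopadhyay and S. Chakraborty, ``Collapsing inhomogeneous dust fluid in the background of dark energy'', gr-qc/0605068.\\
$[4]$ D.M. Eardley and L. Smarr, {\it Phys. Rev. D} {\bf 19}, 2239 (1979); D. Christodoulou, {\it Commun. Math. Phys.} {\bf 93}, 171 (1984); R.P.A.C. Newman, {\it Class. Quantum Grav.} {\bf 3}, 527 (1986); P.S. Joshi and I.H. Dwivedi, {\it Phys. Rev. D} {\bf 47}, 5357 (1993).\\
$[5]$ N. Ortiz and O. Sarbach, ``Conformal diagrams for the gravitational collapse of a spherical dust cloud'', arXiv:1106.2504.\\
$[6]$ S.S. Deshingkar, S. Jhingan, A. Chamorro and P.S. Joshi, {\it Phys. Rev. D} {\bf 63}, 124005 (2001).\\
$[7]$ N. Ortiz and O. Sarbach, ``Cauchy horizon stability in a collapsing spherical dust cloud'', I: arXiv:1311.0268; II: arXiv:1706.05584.\\
$[8]$ J. Li and X.-P. Zhu, ``Scalar perturbations to naked singularities of perfect fluid'', arXiv:2505.20766; for gravitational perturbations see J. Li, T. Li and X.-P. Zhu, arXiv:2609.23357.\\
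$[9]$ D. Christodoulou, {\it Ann. Math.} {\bf 140}, 607 (1994); {\bf 149}, 183 (1999).\\
$[10]$ W. Zheng, arXiv:2605.16235; J. Singh and W. Zheng, arXiv:2605.16095.\\
$[11]$ N. Bedjaoui, P.G. LeFloch, J.M. Mart\'in-Garc\'ia and J. Novak, arXiv:1008.4238; A. Bidlan, D. Dey and P. Bambhaniya, arXiv:2601.07488.\\
$[12]$ K. Nakao, H. Iguchi and T. Harada, ``Newtonian analysis of gravitational waves from naked singularity'', gr-qc/0006057.\\
$[13]$ Y. Guo, M. Had\v zi\'c and J. Jang, {\it Arch. Ration. Mech. Anal.} {\bf 239}, 431 (2021).\\
$[14]$ C. Wetterich, {\it Astron. Astrophys.} {\bf 301}, 321 (1995); L. Amendola, {\it Phys. Rev. D} {\bf 62}, 043511 (2000); {\bf 69}, 103524 (2004).\\
$[15]$ Y. Four\`es-Bruhat, {\it Bull. Soc. Math. France} {\bf 86}, 155 (1958); Y. Choquet-Bruhat and H. Friedrich, ``Motion of isolated bodies'', {\it Class. Quantum Grav.} {\bf 23}, 5941 (2006).\\
$[16]$ M. Dafermos, ``On naked singularities and the collapse of self-gravitating Higgs fields'', gr-qc/0403033.\\
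$[17]$ D. Christodoulou, {\it Class. Quantum Grav.} {\bf 16}, A23 (1999).

\end{document}
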